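\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Anm}{\mathcal A_{n,m}}
\newcommand{\hAnm}{\widehat{\mathcal A}_{n,m}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Half-twists of b.u.t. bilinear forms and braid group]
{Half-twists of block-upper-triangular bilinear forms and braid group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Chekhov and Mazzocco that the braid group acts by Poisson automorphisms on block-upper-triangular bilinear forms and on their affine extension. We write each generator as a product of three half-twists and a change of sign. A half-twist is the congruence by the inverse of a diagonal submatrix, followed by a reversal of the indices, and its Poisson property comes down to the fact that a matrix and its transpose have the same trace. One computation covers all block sizes and all levels of the affine algebra. We use neither the Lie algebroid, nor its groupoid, nor the classification of central elements.
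\end{abstract}

\maketitle

\section{Introduction}

A bilinear form on $\mathbb C^N$ is given by its Gram matrix $\A=(a_{i,j})$, and a change of basis acts on it by the congruence $\A\mapsto B\A B^T$. This paper concerns the following class of forms, studied by Chekhov and Mazzocco in \cite{ChM}.

\begin{df}
Let $N=nm$ and cut $\A$ into $m\times m$ blocks $\A_{I,J}$, $I,J=1,\dots,n$. The set $\Anm$ of {\it block-upper-triangular}\/ (b.u.t.) forms is defined by $\A_{I,J}=0$ for $I>J$ and $\det\A_{I,I}=1$. We write $\hAnm$ for the set of formal series
$$
\G(\lambda)=\A+\sum_{p\ge1}G^{(p)}\lambda^{-p}
$$
whose {\it zero level}\/ $\A$ lies in $\Anm$, the $N\times N$ matrices $G^{(p)}$ being arbitrary. Unit matrices are denoted by $\E$.
\end{df}

The space $\Anm$ carries the Poisson bracket
\begin{equation}\label{Poisson}
\begin{split}
\{a_{i,j},a_{k,l}\}={}&\bigl(\sign(j-l)+\sign(i-k)\bigr)a_{i,l}a_{k,j}\\
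&+\bigl(\sign(j-k)+1\bigr)a_{j,l}a_{i,k}+\bigl(\sign(i-l)-1\bigr)a_{l,j}a_{k,i},
\end{split}
\end{equation}
which for $m=1$ is the Dubrovin--Ugaglia bracket on Stokes matrices \cite{Dub,Uga}. It is the zero level of the affine bracket on $\hAnm$,
\begin{equation}\label{Yangian}
\begin{split}
\{\G_{i,j}(\lambda),\G_{k,l}(\mu)\}={}&
c_{i-k}\bigl(\tfrac\lambda\mu\bigr)\G_{k,j}(\lambda)\G_{i,l}(\mu)
+c_{j-l}\bigl(\tfrac\mu\lambda\bigr)\G_{i,l}(\lambda)\G_{k,j}(\mu)\\
&+c_{j-k}\bigl(\tfrac1{\lambda\mu}\bigr)\G_{i,k}(\lambda)\G_{j,l}(\mu)
+c_{i-l}(\lambda\mu)\G_{l,j}(\lambda)\G_{k,i}(\mu),
\end{split}
\end{equation}
where
$$
c_d(z)=\sign(d)-\frac{z+1}{z-1},\qquad -N<d<N.
$$
The poles at $\lambda=\mu$ cancel, so the right-hand side is a power series in $\lambda^{-1},\mu^{-1}$. The bracket (\ref{Yangian}) was introduced in \cite{ChM1}, where its Jacobi identity is proved; we shall need only its skew-symmetry. For $m=1,2$ it is the semiclassical limit of the twisted $q$-Yangians of \cite{MRS}.

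The main theorem of \cite{ChM}, stated there in Section~5, is the braid group action on these two algebras. For all $n$ and $m$, the congruences $\beta_{I,I+1}$ given by (\ref{B}) below preserve (\ref{Poisson}) and (\ref{Yangian}) and satisfy the braid relations. On $\hAnm$ there is one more generator $\beta_{n,1}$, which also preserves the bracket and closes the relations cyclically.

The route taken in \cite{ChM} extends Bondal's treatment \cite{Bon} of the case $m=1$. One classifies the central elements, constructs a Lie algebroid, integrates it, and infers the Poisson property from the fact that the generators lie in the resulting groupoid (on this last step see Remark~\ref{rem:groupoid}). The braid relations are left to a direct calculation. The sequel \cite{ChM2} studies congruences in which $B$ is an independent variable with brackets of its own. Other constructions start from a quantum algebra. Molev and Ragoucy \cite{MR} treat $m=1$ in this way. Song and Zhang \cite{SZ} obtain Poisson braid group actions from all quantum symmetric pairs of finite type, including the orthogonal and symplectic pairs related to $m=1,2$. For larger blocks the recent paper \cite{BCT} refers to \cite{ChM} for the Poisson property, and notes that no quantum version is known.

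Our proof starts from a simpler transformation. Let $K$ be an interval of indices made of whole blocks, $H$ the submatrix of $\A$ with rows and columns in $K$, and $W$ the permutation matrix reversing $K$. The {\it half-twist}\/ $\tau_K$ is the congruence by $WH^{-1}$. Its definition does not involve the blocks inside $K$, so we may forget them and use the whole group $GL_K$. In Section~\ref{s:split} we split the bracket into a $GL_K$-invariant part and a part containing the signs inside $K$. In Theorem~\ref{th:twist} we prove that $\tau_K$ preserves each part. The Poisson property of $\beta_{I,I+1}$ (Theorem~\ref{th:aut}) then follows from the factorisation
\begin{equation}\label{factor}
\beta_{I,I+1}=\varepsilon_I\,\tau_I\,\tau_{I+1}^{-1}\,\tau_{I,I+1}^{-1},
\end{equation}
where the subscripts of $\tau$ list the blocks forming $K$, and $\varepsilon_I$ changes the sign of the basis vectors of the $I$th block. The braid relations are proved in Theorem~\ref{th:braid}, the formula for the full twist in Proposition~\ref{prop:full}, and the statements on $\beta_{n,1}$ in Theorem~\ref{th:affine}. Together these give all of \cite[Section~5]{ChM}. The separate results of that paper on central elements and on quantisation are not our subject.

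Several of the ideas have a history. The splitting of a bracket into an invariant bivector and an $r$-matrix term comes from quasi-Poisson geometry \cite{AKM}, and our identity (\ref{moment}) is a moment map condition of the twisted kind considered in \cite{BY,Mei}. Acting on a point by its own moment is modelled on the twist automorphism of Alekseev, Malkin and Meinrenken \cite{AMM}; see \cite{Boa} for related automorphisms of spaces of Stokes data. Formula (\ref{factor}) imitates the familiar expression of a crossing of two cables through half-twists. The proof of the braid relations is the classical argument for mutations of semiorthogonal decompositions \cite{BK,Gor}. No result of these papers is assumed below.

\section{Poisson reductions and splitting of the bracket}\label{s:split}

The part of (\ref{Yangian}) of order zero in $\lambda^{-1}$ reads, with $\G=\G(\mu)$,
\begin{equation}\label{zero}
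\begin{split}
\{a_{i,j},\G_{k,l}\}={}&(\sign(i-k)-1)a_{k,j}\G_{i,l}+(\sign(j-l)+1)a_{i,l}\G_{k,j}\\
&+(\sign(j-k)+1)a_{i,k}\G_{j,l}+(\sign(i-l)-1)a_{l,j}\G_{k,i}.
\end{split}
\end{equation}
Every entry of $\A$ that has a nonzero coefficient here lies weakly below $a_{i,j}$ in its column or weakly to the left of it in its row. Hence the bracket restricts to the series whose zero level vanishes below any given sequence of diagonal blocks.

\begin{df}
Let $K\subset\{1,\dots,N\}$ be an interval and $H=(a_{i,j})_{i,j\in K}$. Divide the indices into three groups: those before $K$, those in $K$, and those after $K$. We denote by $\mathcal V_K$ the Poisson space of all series $\G$ such that $\A$ is block-upper-triangular for this division and $H$ is invertible. The group $GL_K$ of invertible matrices indexed by $K$ acts on $\mathcal V_K$ by $g\cdot\G=g\G g^T$, where $g$ is extended by the identity outside $K$.
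\end{df}

Functions on $\mathcal V_K$ are polynomials in the coefficients of $\G$ and in $(\det H)^{-1}$, and covectors are finite linear combinations of the differentials of these coefficients. To a covector $\alpha$ at $\G$ we attach the matrix $M(\alpha)\in\mathfrak{gl}_K$ defined by
$$
\tr\bigl(M(\alpha)\xi\bigr)=\alpha(\xi\G+\G\xi^T)\quad\hbox{for all }\xi\in\mathfrak{gl}_K.
$$
Explicitly,
\begin{equation}\label{M}
M(d\G_{k,l})_{p,q}=\delta_{q,k}\G_{p,l}+\delta_{q,l}\G_{k,p},\qquad p,q\in K.
\end{equation}
Put $\sigma(u,v)=\sum_{p,q\in K}\sign(q-p)\,u_{p,q}v_{q,p}$, and define a skew-symmetric bivector $\Omega$ on $\mathcal V_K$ by
\begin{equation}\label{split}
\{f_1,f_2\}=\Omega(df_1,df_2)+\sigma\bigl(M(df_1),M(df_2)\bigr).
\end{equation}

\begin{lm}\label{lm:split}
The bivector $\Omega$ is $GL_K$-invariant, and for every covector $\alpha$ we have, entry by entry,
\begin{equation}\label{moment}
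\Omega(dH,\alpha)=HM(\alpha)^T-M(\alpha)H.
\end{equation}
\end{lm}

\begin{proof}
For $f_1=\G_{i,j}(\lambda)$ and $f_2=\G_{k,l}(\mu)$ the last term of (\ref{split}) is
$$
\sum_{p,q\in K}\sign(q-p)\bigl(\delta_{q,i}\G_{p,j}(\lambda)+\delta_{q,j}\G_{i,p}(\lambda)\bigr)
\bigl(\delta_{p,k}\G_{q,l}(\mu)+\delta_{p,l}\G_{k,q}(\mu)\bigr).
$$
So $\Omega$ is given by (\ref{Yangian}) with each sign that compares two elements of $K$ replaced by zero. Since $K$ is an interval, the four coefficients now stay constant when any of $i,j,k,l$ moves inside $K$. Moreover, each of these four indices occurs exactly once in each monomial. An element of $GL_K$ takes linear combinations over the values of an index in $K$, by the same rule for row and column indices. It therefore transforms both sides of the formula for $\Omega$ in the same way, which proves the invariance.

It suffices to check (\ref{moment}) for $\alpha=d\G_{k,l}$. Let $i,j\in K$ in (\ref{zero}). If $k\notin K$, each of the terms containing $a_{k,j}$ or $a_{i,k}$ vanishes, because either its coefficient or that entry is zero. The same holds for $l$. Deleting the signs inside $K$, we are left with
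$$
\Omega(da_{i,j},d\G_{k,l})=\delta_{k\in K}\,(a_{i,k}\G_{j,l}-\G_{i,l}a_{k,j})
+\delta_{l\in K}\,(a_{i,l}\G_{k,j}-\G_{k,i}a_{l,j}).
$$
By (\ref{M}), this is the $(i,j)$ entry of (\ref{moment}).
\end{proof}

In particular $\det H$ is central. Indeed, $\tr\bigl(H^{-1}\Omega(dH,\alpha)\bigr)=0$ by (\ref{moment}), and $M(d\det H)=2(\det H)\E$ is diagonal, so it does not contribute to $\sigma$. Taking for $K$ a single block, we recover the fact that the bracket restricts to $\hAnm$. If $K$ is any union of consecutive blocks, then $\hAnm$ is a Poisson subspace of $\mathcal V_K$.

\section{Half-twists of block-upper-triangular bilinear forms}\label{s:twist}

Let $W=W^T=W^{-1}$ be the matrix with ones on the antidiagonal and zeros elsewhere, of the size required by the context.

\begin{theorem}\label{th:twist}
The half-twist
$$
\tau_K[\G]=(WH^{-1})\cdot\G
$$
is a Poisson automorphism of $\mathcal V_K$, with inverse $\tau_K^{-1}[\G]=(WH^{-T})\cdot\G$. If $K$ is a union of consecutive blocks, it restricts to a Poisson automorphism of $\hAnm$.
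\end{theorem}

\begin{proof}
Both maps replace $H$ by $\widetilde H=WH^{-T}W$. They are mutually inverse because $W\widetilde H^{-T}=(WH^{-1})^{-1}$ and $W\widetilde H^{-1}=(WH^{-T})^{-1}$. If $H$ is b.u.t.\ with diagonal blocks of determinant one, then so is $\widetilde H$. Thus both maps preserve $\hAnm$ when $K$ is a union of blocks, and it remains to prove that $\tau_K$ preserves the bracket of $\mathcal V_K$.

Fix a point $\G$ and two functions $f_1,f_2$. Let $g$ be the value of $WH^{-1}$ at $\G$, and let $df_s$, $s=1,2$, be the differentials at $\tau_K[\G]=g\cdot\G$. Denote by $\alpha_s$ the pull-back of $df_s$ to $\G$ under the action of the {\it constant}\/ matrix $g$. By the invariance of $\Omega$ and the definition of $M$,
\begin{equation}\label{frozen}
\Omega(\alpha_1,\alpha_2)=\Omega(df_1,df_2),\qquad u_s:=M(\alpha_s)=g^{-1}M(df_s)\,g.
\end{equation}
Since $g^{-1}d(WH^{-1})=-dH\,H^{-1}$ at $\G$, the chain rule gives
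$$
\gamma_s:=d(f_s\circ\tau_K)=\alpha_s-\varphi_s,\qquad\hbox{where}\quad\varphi_s=\tr\bigl(u_s\,dH\,H^{-1}\bigr).
$$
We compare the two terms of (\ref{split}) for $\gamma_1,\gamma_2$ with those for $df_1,df_2$.

{\it The term $\sigma$.} Substituting $\xi H+H\xi^T$ for $dH$ in $\varphi_s$, we find $M(\varphi_s)=u_s+H^Tu_s^TH^{-T}$. Hence, by (\ref{frozen}),
\begin{equation}\label{Mgamma}
M(\gamma_s)=-H^Tu_s^TH^{-T}=-W\,M(df_s)^T\,W.
\end{equation}
The map $u\mapsto Wu^TW$ is the reflection in the antidiagonal. It keeps the difference $q-p$ of each position $(p,q)$, so it preserves $\sigma$. Therefore $\sigma(M(\gamma_1),M(\gamma_2))=\sigma(M(df_1),M(df_2))$.

{\it The term $\Omega$.} By skew-symmetry,
$$
\Omega(\gamma_1,\gamma_2)-\Omega(\alpha_1,\alpha_2)=\Omega(\varphi_2,\alpha_1)-\Omega(\varphi_1,\gamma_2).
$$
By (\ref{moment}), $\Omega(\varphi_s,\alpha)=\tr\bigl(u_sHM(\alpha)^TH^{-1}\bigr)-\tr\bigl(u_sM(\alpha)\bigr)$ for every $\alpha$. With (\ref{Mgamma}) this gives
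\begin{align*}
\Omega(\varphi_2,\alpha_1)&=\tr\bigl(u_2Hu_1^TH^{-1}\bigr)-\tr(u_2u_1),\\
\Omega(\varphi_1,\gamma_2)&=-\tr(u_1u_2)+\tr\bigl(u_1H^Tu_2^TH^{-T}\bigr).
\end{align*}
Transposing under the last trace shows that these two expressions agree. Thus $\Omega(\gamma_1,\gamma_2)=\Omega(df_1,df_2)$ by (\ref{frozen}), and the theorem is proved.
\end{proof}

\section{Braid-group transformations}\label{s:braid}

For $1\le I\le n-1$ write $X=\A_{I,I}$, $Y=\A_{I,I+1}$ and $Z=\A_{I+1,I+1}$. The generators of \cite{ChM} are $\beta_{I,I+1}[\G]=B_{I,I+1}\G B_{I,I+1}^T$, where $B_{I,I+1}$ equals
\begin{equation}\label{B}
B=\begin{pmatrix}Y^TX^{-T}&-\E\\ XX^{-T}&0\end{pmatrix}
\end{equation}
in the block rows and columns $I,I+1$, and is the identity elsewhere. They act on $\Anm$ by the same formula.

\begin{theorem}\label{th:aut}
Each $\beta_{I,I+1}$ is a Poisson automorphism of $\Anm$ with the bracket {\rm(\ref{Poisson})} and of $\hAnm$ with the bracket {\rm(\ref{Yangian})}.
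\end{theorem}

\begin{proof}
Let $K$ consist of the blocks $I$ and $I+1$, so that $H=\left(\begin{smallmatrix}X&Y\\0&Z\end{smallmatrix}\right)$. Then $BH^T=\left(\begin{smallmatrix}0&-Z^T\\X&0\end{smallmatrix}\right)$, that is,
$$
B=\begin{pmatrix}-\E&0\\0&\E\end{pmatrix}
\begin{pmatrix}Z^TW&0\\0&XW\end{pmatrix}
\left[\begin{pmatrix}0&W\\W&0\end{pmatrix}H^{-T}\right].
$$
The factor in square brackets performs $\tau_{I,I+1}^{-1}$, after which the two diagonal blocks are $Z'=WZ^{-T}W$ and $X'=WX^{-T}W$, in this order. Since $W(Z')^{-1}=Z^TW$ and $W(X')^{-T}=XW$, the middle factor then performs $\tau_I\tau_{I+1}^{-1}$. The left factor is $\varepsilon_I$. This proves (\ref{factor}).

A congruence by a constant diagonal matrix, such as $\varepsilon_I$, multiplies both sides of (\ref{Yangian}) by the same number. So the claim for $\hAnm$ follows from Theorem~\ref{th:twist}, and the claim for $\Anm$ is its zero level.
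\end{proof}

\begin{theorem}\label{th:braid}
On both $\Anm$ and $\hAnm$ we have
\begin{equation}\label{braid}
\beta_{I,I+1}\beta_{I+1,I+2}\beta_{I,I+1}=\beta_{I+1,I+2}\beta_{I,I+1}\beta_{I+1,I+2}
\end{equation}
for $I=1,\dots,n-2$, and generators with no common index commute.
\end{theorem}

\begin{proof}
Fix $\G$, and for matrices $x,y$ with $N$ columns put $\pr xy=x\A y^T$. A word in the generators takes $\G$ to $C\G C^T$ for some $C\in GL_N$, and we follow the block rows $x_1,\dots,x_n$ of $C$. By (\ref{B}), applying $\beta_{I,I+1}$ next changes only the pair $(x,y)=(x_I,x_{I+1})$, by the rule
$$
(x,y)\mapsto(-L_xy,\;sx),\qquad
L_xy=y-\pr xy^T\pr xx^{-T}x,\quad sx=\pr xx\pr xx^{-T}x.
$$
The commutation of generators with no common index is now clear.

The operator $L_x$ projects each row along the row space of $x$ onto $\{z:\pr xz=0\}$. It depends only on this row space, so $L_{sx}=L_{-x}=L_x$. The two sides of (\ref{braid}) therefore take three consecutive block rows $(x,y,z)$ to
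$$
(L_{y'}L_xz,\;-sL_xy,\;s^2x)\qquad\hbox{and}\qquad(L_xL_yz,\;-L_xsy,\;s^2x),
$$
where $y'=L_xy$. From $\pr yx=0=\pr x{y'}$ we get $\pr{y'}{y'}=\pr y{y'}=\pr yy$, so the middle entries agree. The same two orthogonality relations show that $\pr{w}{L_{y'}L_xz}=0=\pr{w}{L_xL_yz}$ for all $w$ in the space $U$ spanned by the rows of $x$ and $y$. The rows of $L_{y'}L_xz-L_xL_yz$ lie in $U$, and the form is nondegenerate on $U$. So the first entries agree as well.
\end{proof}

\begin{prop}\label{prop:full}
Let $S_I=\A_{I,I}\A_{I,I}^{-T}$. The transformation $(\beta_{n-1,n}\cdots\beta_{1,2})^n$ replaces $\A_{I,J}$ by $S_I^{n-2}\A_{I,J}(S_J^T)^{n-2}$. In particular it fixes the diagonal blocks.
\end{prop}

\begin{proof}
Note that $S_I\A_{I,I}S_I^T=\A_{I,I}$. Hence $\beta_{n-1,n}\cdots\beta_{1,2}$ takes the block rows $(x_1,\dots,x_n)$ of the unit matrix to $(-L_{x_1}x_2,\dots,-L_{x_1}x_n,S_1^{n-1}x_1)$. For $I,J>1$,
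$$
\pr{L_{x_1}x_I}{L_{x_1}x_J}=\A_{I,J},\qquad
\pr{-L_{x_1}x_J}{S_1^{n-1}x_1}=\bigl(S_1^{n-2}\A_{1,J}\bigr)^T.
$$
So the diagonal blocks are rotated, and the block joining two of them changes only when one of the two passes from the first place to the last. In $n$ rotations this happens to $\A_{I,J}$, $I<J$, first for $I$ and then for $J$. The result is $\bigl(S_J^{n-2}(S_I^{n-2}\A_{I,J})^T\bigr)^T$.
\end{proof}

\begin{remark}\label{rem:groupoid}
The groupoid of \cite{ChM} consists of the congruences that preserve $\Anm$ and the rational central elements. Membership in it does not by itself imply the Poisson property. For $n=1$, $m=2$ it contains $\A\mapsto W\A W$, which does not preserve the relation $\{a_{1,1},a_{2,2}\}=-2a_{2,1}(a_{1,2}+a_{2,1})$. Some argument specific to the generators, such as the one above, is therefore needed.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{th:aut} and \ref{th:braid} do not use that the blocks have equal sizes. For sizes $m_1,\dots,m_n$ they show that $\beta_{I,I+1}$ is a Poisson isomorphism onto the space with $m_I$ and $m_{I+1}$ interchanged, and that the braid relations hold. Compare \cite[Remark~2.2]{ChM} and \cite[Section~1.2]{BCT}.
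\end{remark}

\subsection{The additional generator in the twisted Yangian case}

Let $n\ge2$, let $X=\A_{n,n}$, and let $Y$ be the $(n,1)$ block of $G^{(1)}$. The last generator of \cite{ChM} is
$\beta_{n,1}[\G](\lambda)=B_{n,1}(\lambda)\G(\lambda)B_{n,1}(\lambda^{-1})^T$, where
\begin{equation}\label{Bn1}
B_{n,1}(\lambda)=\begin{pmatrix}0&0&\lambda XX^{-T}\\0&\E&0\\-\lambda^{-1}\E&0&Y^TX^{-T}\end{pmatrix}
\end{equation}
and the middle block has size $(n-2)m$.

\begin{theorem}\label{th:affine}
The map $\beta_{n,1}$ is a Poisson automorphism of $\hAnm$. For $n\ge3$, all the relations of Theorem~\ref{th:braid} hold on $\hAnm$ with the indices read modulo $n$.
\end{theorem}

We reduce this to the previous results by the cyclic symmetry usual for affine algebras of type $A$. Extend the entries of $\G$ to all $i,j\in\mathbb Z$ by
$$
\G_{i+N,j}(\lambda)=\lambda^{-1}\G_{i,j}(\lambda),\qquad \G_{i,j+N}(\lambda)=\lambda\,\G_{i,j}(\lambda),
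$$
and put $\rho[\G]_{i,j}=\G_{i+m,j+m}$.

\begin{lm}\label{lm:shift}
The shift $\rho$ is a Poisson automorphism of $\hAnm$, and $\rho^n=\mathrm{id}$.
\end{lm}

\begin{proof}
For $I,J<n$, the blocks of $\rho[\G]$ in positions $(I,J)$, $(I,n)$, $(n,J)$, $(n,n)$ are the blocks $\G_{I+1,J+1}$, $\lambda\G_{I+1,1}$, $\lambda^{-1}\G_{1,J+1}$, $\G_{1,1}$. The second is a series in $\lambda^{-1}$ because $\A_{I+1,1}=0$, and the third has no constant term. So $\rho$ preserves $\hAnm$, and clearly $\rho^n=\mathrm{id}$.

We have $c_d(z)=-2/(z-1)$ for $0<d<N$ and $c_d(z)=-2z/(z-1)$ for $-N<d<0$. Hence $c_d$ extends to all $d\in\mathbb Z$ by $c_{d+N}(z)=z^{-1}c_d(z)$. Adding $N$ to $i$, $j$, $k$ or $l$ now multiplies every term of (\ref{Yangian}) by $\lambda^{-1}$, $\lambda$, $\mu^{-1}$ or $\mu$ respectively. Thus (\ref{Yangian}) holds for all integer indices. Its coefficients depend only on differences of indices, so it is preserved by $\rho$.
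\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
We have $\rho[\G](\lambda)=R(\lambda)\G(\lambda)R(\lambda^{-1})^T$, where $R(\lambda)$ takes block rows $(x_1,\dots,x_n)$ to $(x_2,\dots,x_n,\lambda^{-1}x_1)$. The zero level of $\rho[\G]$ has $X$ and $Y$ in positions $(n-1,n-1)$ and $(n-1,n)$. So $\rho^{-1}\beta_{n-1,n}\rho$ replaces $x_1$ by $\lambda XX^{-T}x_n$ and $x_n$ by $Y^TX^{-T}x_n-\lambda^{-1}x_1$, which is (\ref{Bn1}). For $I\le n-2$ the equality $\rho^{-1}\beta_{I,I+1}\rho=\beta_{I+1,I+2}$ is immediate. Since $\rho^n=\mathrm{id}$, we obtain
$$
\beta_{I,I+1}=\rho^{1-I}\beta_{1,2}\,\rho^{I-1}\qquad\hbox{for all }I\hbox{ modulo }n.
$$
Hence $\beta_{n,1}$ is a Poisson automorphism by Theorem~\ref{th:aut} and Lemma~\ref{lm:shift}. For $n\ge3$, any two of the $n$ generators can be conjugated by one power of $\rho$ to generators different from $\beta_{n,1}$, and Theorem~\ref{th:braid} applies.
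\end{proof}

\begin{remark}
The condition $n\ge3$, implicit in \cite{ChM}, is the usual one for affine braid relations and cannot be dropped. For $n=2$, $m=1$ and $\G=\left(\begin{smallmatrix}1&\lambda^{-3}\\0&1\end{smallmatrix}\right)$, the two sides of (\ref{braid}) produce the lower left entries $-\lambda^{-1}$ and $-\lambda^{-7}$.
\end{remark}

\end{document}
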